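\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Quasisymmetries of the basilica]{Quasisymmetries of the basilica:\\
a short proof via a path metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Ju{\mathcal J}
\newcommand\Li{\mathcal L}
\newcommand\dee{\partial}
\newcommand\no{\noindent}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Lyubich and Merenkov proved that every topologically extendable
quasisymmetry of the Julia set of $f(z)=z^2-1$ can be approximated, with
uniformly controlled distortion, by elements of the group generated by
the Thompson group and an inversion. We give a short proof of this
theorem. It is carried out in a path metric in which $f$ multiplies all
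lengths by $\sqrt2$, and it makes no use of quasiconformal maps.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
\no
The size of the quasisymmetry group of a Julia set depends strongly on
the topology of the set. For Sierpi\'nski carpet Julia sets of
postcritically finite rational maps this group is finite~\cite{BLM}. For
the \emph{basilica}, the Julia set $\Ju$ of $f(z)=z^2-1$, it is infinite,
and M.~Lyubich and S.~Merenkov~\cite{LM} described its extendable
elements in terms of the Thompson group. Our purpose is to give a simpler
proof of their result.

We first recall the objects that enter the statement. A homeomorphism
$h\colon (Y,d)\to(Y',d')$ of metric spaces is an
$\eta$-\emph{quasisymmetry} if
$$
\frac{d'(h(x),h(y))}{d'(h(x),h(z))}\le
\eta\bigg(\frac{d(x,y)}{d(x,z)}\bigg)
$$
whenever $x,y,z$ are distinct. Here the \emph{distortion function} $\eta$
is a homeomorphism of $[0,\infty)$. The set $\Ju$ carries the Euclidean
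metric. A homeomorphism of $\Ju$ is \emph{topologically extendable} if it
is the restriction of an orientation preserving homeomorphism of $\C$.

The \emph{Thompson group} $T$ consists of the orientation preserving
piecewise linear homeomorphisms of $\T=\R/\Z$ that preserve the set of
dyadic points, break only at such points, and have slopes in $2^{\Z}$.
Let $U_0$ and $U_{-1}$ be the Fatou components containing the points of
the critical cycle $\{0,-1\}$. The group $T$ acts on $\dee U_0$ through
the B\"ottcher coordinate. This action extends uniquely to $\Ju$ so as to
respect the B\"ottcher coordinates of all other bounded Fatou components.
The \emph{inversion} $\iota$ is the involution of $\Ju$ that agrees with
$f$ on the limb containing $\dee U_{-1}$. Together they generate the
\emph{extended Thompson group} $\hat T$. The details of these definitions
are given in Section~\ref{S:TG}.

\begin{theorem}[Lyubich--Merenkov]\label{T:Main}
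To each distortion function $\eta$ there corresponds a distortion
function $\eta'$ with the following property. Every topologically
extendable $\eta$-quasisymmetry $\xi$ of $\Ju$ is the uniform limit of a
sequence of $\eta'$-quasisymmetries $\tau_n\in\hat T$.
\end{theorem}

In~\cite{LM} the distortion of $\tau_n$ is controlled from the complement
of $\Ju$. The maps are transferred to the ideal boundary of each Fatou
component, including the basin of infinity, and are estimated there. They
are then extended by the Ahlfors--Beurling theorem and glued by the
removability theorem of Jones. The pieces of $\tau_n$ are taken from a
finite family, which is found by blowing up $\xi$ with the dynamics.

Our proof stays on $\Ju$. We assign a length to the boundary of each
bounded Fatou component, and show by a direct computation that the
resulting path metric is quasisymmetrically equivalent to the Euclidean
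one (Lemma~\ref{L:QS}). This computation does not involve $\xi$, and
after it no further dynamics is needed. In the path metric all limbs are
exactly similar, so the finite family is replaced by a one-line count
(Lemma~\ref{L:Count}). Moreover, bounds on the distortion of length add
up along paths, so no extension or removability theorem is required.
Besides textbook facts about $f$, listed at the start of
Section~\ref{S:Circ}, we use only that inverses and compositions of
quasisymmetries are quasisymmetries. The argument of~\cite{LM} also
produces quasiconformal extensions of the maps involved. These are not
part of Theorem~\ref{T:Main}, and we do not construct them.

Let us indicate what is borrowed. The plan of retaining $\xi$ on
$f^{-n}(\alpha)$, where $\alpha$ is the dividing fixed point, and of
changing it in between, is that of~\cite{LM}. So is the observation that
large limbs at the ends of a piece limit the complexity of its image. The
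large scale case of Lemma~\ref{L:Glue} follows the proof
of~\cite[Lemma~7.3]{LM}, and the induction in Lemma~\ref{L:Gen} is a
version of the one in~\cite[Lemma~7.5]{LM}. The path metric and the
graphs $G_n$ below appear in the work of L.~Rogers and
A.~Teplyaev~\cite{RT} on Laplacians: up to normalization, ours is the
local resistance metric of their conformally invariant Dirichlet form.
Lemma~\ref{L:QS} is an instance of the principle, which goes back to
Sullivan, that conjugacies between expanding conformal systems are
quasisymmetric; compare~\cite{HP,ERS,BF2}. None of these results is
assumed below.

We should also mention that $\hat T$ was first studied, as a group of
circle maps, by J.~Belk and B.~Forrest~\cite{BF1}, who found generators
for it. In~\cite{BF2} they showed that piecewise cellular homeomorphisms
of many finitely ramified Julia sets are quasisymmetric.
Yu.~Neretin~\cite{Ne} gave a combinatorial proof that $\hat T$ is dense
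among the orientation preserving homeomorphisms of $\Ju$, with no control
of distortion. He also pointed out the connection with the groups of
M.~Burger and S.~Mozes~\cite{BuMo}, whose language of local actions we
use in Section~\ref{S:TG}.

\subsection{Notation and terminology}
A dyadic point $l/2^k\in\T$, with $l$ odd and $k\ge1$, has \emph{level}
$k$; the point $0$ has level $0$. The points of level at most $k$ cut
$\T$ into $2^k$ \emph{dyadic arcs of level} $k$. Arcs are closed and
non-degenerate, and a whole circle counts as an arc.

We write $a\asymp b$ if $a/b$ lies between two positive absolute
constants. Distortion functions are enlarged, if necessary, so that
$\eta(1)\ge1$; the quasisymmetry inequality then holds whenever $x\ne z$.
Inverses and compositions of quasisymmetries are quasisymmetries, with
distortion functions that depend only on those of the given
maps~\cite[Proposition~10.6]{He}.

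\section{Circles and limbs of $\Ju$}\label{S:Circ}
\no
The following properties of $f$ are classical; see~\cite{CG,DH,Mi}. The
Julia set lies in $\{0<|z|\le2\}$, and $f$ is \emph{hyperbolic}: there
are $c>0$ and $\lambda>1$ such that
\begin{equation}\label{E:Hyp}
c\lambda^k\le |(f^k)'(z)|\le 4^k,\qquad z\in\Ju,\ k\ge0.
\end{equation}
All external rays land, and the landing point is a continuous function of
the angle whose image is $\Ju$. Every bounded Fatou component is a Jordan
disc that is mapped onto $U_0$ by some iterate of $f$. The fixed point
$\alpha=(1-\sqrt5)/2$ lies on the boundaries of exactly two of these
discs, $U_0$ and $U_{-1}$. They are separated by the rays of angles
$\pm1/3$, which land at $\alpha$. Finally, the B\"ottcher coordinate
identifies the positively oriented curve $\dee U_0$ with $\T$, so that
$\alpha$ becomes $0$ and $f^2$ becomes angle doubling.

By a \emph{circle} we mean the boundary of a bounded Fatou component. We
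set $C_0=\dee U_0$ and $C_{-1}=\dee U_{-1}$, and denote by $X$ the union
of all circles. This set is completely invariant, and hence dense in
$\Ju$. The \emph{depth} $n(C)$ of a circle $C$ is the least $n$ with
$f^n(C)=C_0$. There are finitely many circles of each depth. The
homeomorphism $f^{n(C)}\colon C\to C_0$ supplies $C$ with an angular
coordinate, and thus with dyadic points and dyadic arcs. The point of
angle $0$ is the \emph{root} of $C$. Note that $f$ maps $C_0$ onto
$C_{-1}$ doubling the angles. On any other circle it preserves the angles
and lowers the depth by one.

Since $f$ is locally conformal near $\Ju$, each iterated preimage of
$\alpha$ lies on exactly two circles, and two rays landing at it separate
the corresponding discs. In particular, $-\alpha$ is the point of angle
$1/2$ on $C_0$ and the root of the circle $-C_{-1}$ of depth one. Now let
$p$ be a dyadic point of level $k\ge1$ on a circle $C$. The iterate
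$f^{n(C)+2k-2}$ takes $C$ to $C_0$ and $p$ to $-\alpha$, so it takes the
second circle $D$ through $p$ to $-C_{-1}$. Therefore $p$ is the root of
$D$, and
\begin{equation}\label{E:Depth}
n(D)=n(C)+2k-1.
\end{equation}
We call $D$ the \emph{child} of $C$ at $p$. Conversely, any circle
$D\ne C_0,C_{-1}$ is taken to $-C_{-1}$ by $f^{n(D)-1}$, and so it is a
child of the second circle through its root.

The \emph{limb} $\Li(C)$ is the union of $C$ and all its descendants; its
root is the root of $C$. Thus $X=\Li(C_0)\cup\Li(C_{-1})$.

\begin{lemma}\label{L:Limbs}
The closures of $\Li(C_0)$ and $\Li(C_{-1})$ meet only at $\alpha$. As
$D$ runs over the children of a circle $C$, the closures of the limbs
$\Li(D)$ are pairwise disjoint, and each meets $C$ only at its own root.
The Euclidean diameter of $\Li(C)$ tends to $0$ as $n(C)\to\infty$.
\end{lemma}

\begin{proof}
Let $W(C)$ be the closed sector that contains $C$ and is bounded by the
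two rays landing at the root of $C$. Rays meet neither $\Ju$ nor each
other. Hence the sectors $W(D)$ of the children of $C$ are pairwise
disjoint, lie in the interior of $W(C)$, and meet $C$ only at the roots
of the children. In particular $\Li(C)\subset W(C)$, and the first two
claims follow. If $C\ne C_0$, then $W(C)$ is disjoint from $-W(C)$, and
$f$ maps it homeomorphically onto $W(f(C))$. So the angles of the rays in
$W(C)$ fill an interval of length $\frac23\,2^{-n(C)}$. The last claim
follows from the uniform continuity of the landing map.
\end{proof}

Thus the circles touch in the pattern of a tree, and the points of
contact are exactly the dyadic points. For any circles $C,C'$ there is a
unique bijection $\Li(C)\to\Li(C')$ that takes $C$ to $C'$, takes circles
to circles, and preserves the angles on each of them. It is defined one
generation at a time, and we call it \emph{canonical}.

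A \emph{core} is a connected finite union $G$ of circles that contains
$C_0$ and $C_{-1}$. An example is the union $G_n$ of all circles of depth
at most $n$, for $n\ge1$. A \emph{vertex} of $G$ is a point that lies on
two circles of $G$. A core contains the ancestors of each of its circles,
so the roots of its circles are vertices. At each dyadic point of $G$
that is not a vertex there is a child $D\not\subset G$, and we say that
the limb $\Li(D)$ is \emph{attached} to $G$ there. The attached limbs
cover $X\setminus G$. By Lemma~\ref{L:Limbs}, their closures are pairwise
disjoint and meet $G$ only at their roots.

\section{A path metric on the basilica}\label{S:Metric}
\no
We give each circle $C$ the \emph{length} $|C|=2^{-n(C)/2}$, distributed
uniformly in the angle. A \emph{path} is a finite concatenation of arcs
of circles. For $x,y\in X$, let $d(x,y)$ be the least length of a path
from $x$ to $y$. Because the circles form a tree, a shortest path exists,
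$d$ is a metric, and two points of one circle are at the distance given
by the shorter arc between them. The map $f$ multiplies the length of
every path by $\sqrt2$.

By~\eqref{E:Depth}, the child $D$ of $C$ at a point of level $k$ has
length
\begin{equation}\label{E:Child}
|D|=\sqrt2\cdot2^{-k}|C|.
\end{equation}
Equivalently, \emph{the child at the midpoint of a dyadic arc $I$ has
length $|I|/\sqrt2$}. It follows that the canonical map
$\Li(C)\to\Li(C')$ multiplies all lengths by $|C'|/|C|$. It also follows
that the distance from any point of $\Li(C)$ to its root is at most
\begin{equation}\label{E:Radius}
\frac{|C|}2\sum_{j\ge0}2^{-j/2}<2|C|.
\end{equation}
In particular, $(X,d)$ is bounded.

\begin{lemma}\label{L:UC}
The identity map between $(X,d)$ and $X$ with the Euclidean metric is
uniformly continuous in both directions.
\end{lemma}

\begin{proof}
The limbs attached to $G_n$ have Euclidean diameters tending to $0$. So
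the union of $G_n$ with any family of their closures is closed, and the
union with all of them is $\Ju$. Let $\pi_n\colon\Ju\to G_n$ be the
retraction that collapses each of these closures to its root. It is a
uniform limit of continuous maps that collapse only finitely many of
them, so it is continuous on the compact set $\Ju$. On $(X,d)$ it does
not increase distances.

Thus, in each of the two metrics on $X$, the maps $\pi_n$ are uniformly
continuous. In each of them they converge uniformly to the identity, by
Lemma~\ref{L:Limbs} and~\eqref{E:Radius}. It therefore suffices to prove
the claim for $G_n$ in place of $X$. This set is a finite union of
circles, on which the two metrics define the same compact topology.
\end{proof}

\begin{lemma}\label{L:QS}
The identity map from $(X,d)$ to $X$ with the Euclidean metric is a
quasisymmetry.
\end{lemma}

\begin{proof}
A path from $f(x)$ to $f(y)$ lifts to a path from $x$ to $y$ or to $-y$.
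Hence
$$
d(f(x),f(y))=\sqrt2\,\min\{d(x,y),\,d(x,-y)\}.
$$
Since $0\notin\Ju$, Lemma~\ref{L:UC} shows that $d(y,-y)$ is bounded away
from $0$. Using that lemma once more, we find $\delta>0$ such that
$d(x,y)\le\delta$ implies
\begin{equation}\label{E:Local}
d(f(x),f(y))=\sqrt2\,d(x,y)\quad\text{and}\quad
\Big|\frac{y-x}{2x}\Big|\le1-\lambda^{-1/2}.
\end{equation}

For distinct $x,y\in X$, let $m=m(x,y)$ be the least integer $m\ge0$ with
$2^{m/2}d(x,y)>\delta$. As $d$ is bounded, $d(x,y)\asymp2^{-m/2}$. Put
$x_j=f^j(x)$, $y_j=f^j(y)$, and $u_j=(y_j-x_j)/(2x_j)$.
Then~\eqref{E:Local} applies to $x_j,y_j$ for $j<m$, while
$d(x_m,y_m)>\delta$. So $|x_m-y_m|\asymp1$ by Lemma~\ref{L:UC}. Factoring
differences of squares, we get
\begin{equation}\label{E:Prod}
x_m-y_m=(x_j-y_j)\,(f^{m-j})'(x_j)\prod_{i=j}^{m-1}(1+u_i),
\qquad 0\le j\le m.
\end{equation}
Here $|1+u_i|\ge\lambda^{-1/2}$, so~\eqref{E:Hyp} gives
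$|x_j-y_j|\le4c^{-1}\lambda^{-(m-j)/2}$. Consequently $\sum_{j<m}|u_j|$
is bounded by an absolute constant, and $\prod_{j<m}|1+u_j|\asymp1$.
Now~\eqref{E:Prod} with $j=0$ yields
$$
|x-y|\asymp|(f^{m(x,y)})'(x)|^{-1}.
$$

Let $x,y,z$ be distinct, and put $t=d(x,y)/d(x,z)$ and
$k=m(x,y)-m(x,z)$. Then $t\asymp2^{-k/2}$. By the chain rule
and~\eqref{E:Hyp}, the ratio $|x-y|/|x-z|$ is at most a constant times
$\lambda^{-k}$ if $k\ge0$, and at most a constant times $4^{-k}$ if
$k<0$. In both cases it is at most a constant times
$t^{2\log_2\lambda}+t^4$.
\end{proof}

\section{The extended Thompson group}\label{S:TG}
\no
An \emph{automorphism} is a bijection $h$ of $X$ that permutes the
circles and is an orientation preserving homeomorphism on each of them.
It preserves the set of dyadic points, since these are the points of
contact. The \emph{local action} $h_C\colon\T\to\T$ of $h$ at $C$ is the
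map $h\colon C\to h(C)$ written in the angular coordinates. Clearly,
\begin{equation}\label{E:Chain}
(h\circ g)_C=h_{g(C)}\circ g_C.
\end{equation}

For a dyadic point $\theta\ne0$ of $C_0$, let $\Li_\theta$ be the limb of
the child at $\theta$, and let $\Li_0=\Li(C_{-1})$. An element $t\in T$
becomes an automorphism if we let it act on $C_0$ in the angular
coordinate and map each $\Li_\theta$ canonically onto $\Li_{t(\theta)}$.
This is the only extension whose local actions at all circles $C\ne C_0$
are trivial. The inversion $\iota$ interchanges $\Li(C_{-1})$ and
$\Li(C_0)$ by the canonical maps, that is, by $f$ and its inverse branch.
These are the restrictions to $X$ of the maps defined
in~\cite[Sections~5 and~6]{LM}, and $\hat T$ is the group they generate.

\begin{lemma}\label{L:Ext}
Each element of $\hat T$ extends to a quasisymmetry of $\Ju$.
\end{lemma}

\begin{proof}
An element $t\in T$ is given by finitely many formulas
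$\theta\mapsto2^a\theta+b$ with dyadic $b$, so it changes the levels of
dyadic points by a bounded amount. By~\eqref{E:Child}, it changes the
lengths of paths in $X$ by a bounded factor. So does $\iota$. Hence the
elements of $\hat T$ are bi-Lipschitz on $(X,d)$. They extend to
homeomorphisms of $\Ju$ by Lemma~\ref{L:UC}, and the extensions are
quasisymmetric by Lemma~\ref{L:QS}.
\end{proof}

\begin{lemma}\label{L:Gen}
Let $h$ be an automorphism whose local actions belong to $T$ and are
trivial at all but finitely many circles. Then $h\in\hat T$.
\end{lemma}

\begin{proof}
First, for each circle $C$ some $g^C\in\hat T$ maps $\Li(C_0)$
canonically onto $\Li(C)$. Indeed, a circle $C\ne C_0$ lies in some
$\Li_\theta$. The rotation by $-\theta$, followed by $\iota$, maps
$\Li_\theta$ canonically onto $\Li(C_0)$. Hence it maps $\Li(C)$
canonically onto the limb of a circle of smaller depth, and induction
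applies.

By~\eqref{E:Chain}, the hypothesis on $h$ is preserved under composition
with elements of $\hat T$. The circles $h(C_0)$ and $h(C_{-1})$ touch at
the root of one of them, say $C$, and so $g^C$ takes the pair
$\{C_0,C_{-1}\}$ to $\{h(C_0),h(C_{-1})\}$. After composing $h$ with
$(g^C)^{-1}$, and with $\iota$ if necessary, we may assume that $h$
preserves both $C_0$ and $C_{-1}$. Then it takes the root of every circle
to the root of its image, so all its local actions fix $0$.

Suppose that $t=h_C$ is non-trivial for some $C$. As $t(0)=0$, the
automorphism $t$ is the identity outside $\Li(C_0)$. Hence
$u=g^C\circ t\circ(g^C)^{-1}\in\hat T$ is the identity outside $\Li(C)$.
It preserves $C$, $C_0$, and $C_{-1}$, and its only non-trivial local
action is $u_C=t$. By~\eqref{E:Chain}, the map $h\circ u^{-1}$ has one
non-trivial local action fewer than $h$. After finitely many such steps
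we reach an automorphism that preserves $C_0$, $C_{-1}$, and all angles.
This is the identity.
\end{proof}

\section{Proof of Theorem~\ref{T:Main}}\label{S:Proof}
\no
An orientation preserving extension of $\xi$ to $\C$ permutes the bounded
Fatou components and preserves the orientation of their boundaries. Thus
$\xi$ restricts to an automorphism of $X$. By Lemma~\ref{L:QS}, it is an
$\eta_1$-quasisymmetry of $(X,d)$, where $\eta_1$ depends only on $\eta$.
Put $M=2\eta_1(3)\ge2$.

\begin{lemma}\label{L:Arcs}
If $A$ and $B$ are arcs of circles that have a common point and satisfy
$|A|\le\sqrt2\,|B|$, then $|\xi(A)|\le M|\xi(B)|$.
\end{lemma}

\begin{proof}
Let $p\in A\cap B$. Choose $y\in A$ with $d(\xi(p),\xi(y))=|\xi(A)|/2$,
and $z\in B$ with $d(p,z)=|B|/2$. Then $d(p,y)\le|A|\le3d(p,z)$, and so
$|\xi(A)|/2\le\eta_1(3)\,d(\xi(p),\xi(z))\le\eta_1(3)|\xi(B)|$.
\end{proof}

Let $n\ge1$ be so large that $\xi(G_n)$ contains $C_0$ and $C_{-1}$, and
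write $G=G_n$ and $r=2^{-n/2}$. Then $\xi(G)$ is a core. The map $\xi$
takes the vertices of $G$ to those of $\xi(G)$, and the limbs attached to
$G$ to those attached to $\xi(G)$.

By~\eqref{E:Depth}, the vertices on a circle $C\subset G$ are its dyadic
points of level at most $\lceil(n-n(C))/2\rceil$. So the vertices cut $G$
into dyadic arcs of length $r$ or $r/\sqrt2$, which we call \emph{edges}.
The \emph{tile} of an edge $e$ is the union of $e$ and the limbs attached
to $G$ at points of $e$. The tiles cover $X$ and meet only at vertices. A
child at an interior point of $e$ has length at most $|e|/\sqrt2$. Hence,
by~\eqref{E:Radius}, the $d$-diameter of a tile is at most
$r+2\sqrt2\,r<4r$.

\begin{lemma}\label{L:Count}
For each edge $e$, the arc $\xi(e)$ is a union of $N\le2M$ dyadic arcs of
the same level $k$.
\end{lemma}

\begin{proof}
Let $C'$ be the circle containing $\xi(e)$, and let $k$ be the larger of
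the levels of the endpoints of $\xi(e)$ on $C'$. Then $\xi(e)$ consists
of some number $N$ of dyadic arcs of level $k$. If $k=0$, then $N=1$.
Otherwise, the child of $C'$ at an endpoint of level $k$ is $\xi(D)$,
where $D$ is a circle through an endpoint of $e$. That endpoint is a
vertex, so $D\subset G$ and $|D|\ge r\ge|e|$. By Lemma~\ref{L:Arcs}
and~\eqref{E:Child},
\[
N2^{-k}|C'|=|\xi(e)|\le M|\xi(D)|=\sqrt2\,M\,2^{-k}|C'|.\qedhere
\]
\end{proof}

We now define the approximating map $\tau=\tau_n$. Given an edge $e$, cut
it into $N$ dyadic arcs by $N-1$ successive bisections, where $N$ comes
from Lemma~\ref{L:Count}. Map these arcs linearly, and in order, onto the
$N$ dyadic arcs that make up $\xi(e)$. This gives a homeomorphism
$\tau\colon G\to\xi(G)$ that agrees with $\xi$ at the vertices and
matches the remaining dyadic points of the two cores. Extend it to $X$ by
mapping the limb attached to $G$ at a point $p$ canonically onto the limb
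attached to $\xi(G)$ at $\tau(p)$.

The result is an automorphism. Its local actions belong to $T$ at the
circles of $G$ and are trivial elsewhere, so $\tau\in\hat T$ by
Lemma~\ref{L:Gen}. Moreover, each tile has the same image under $\tau$ as
under $\xi$. Therefore, for every $x\in X$ there is $x'\in X$ such that
\begin{equation}\label{E:Close}
\tau(x)=\xi(x')\quad\text{and}\quad d(x,x')\le4r.
\end{equation}

It remains to bound the distortion of $\tau$. Put $K=4^MM$, and let
$s(e)=|\xi(e)|/|e|$ for each edge $e$.

\begin{lemma}\label{L:Stretch}
The map $\tau$ multiplies the length of any path in the tile of $e$ by a
factor between $s(e)/K$ and $Ks(e)$.
\end{lemma}

\begin{proof}
Since $N\le 2M$, it suffices to show that the factor lies between
$s(e)/N$ and $2^NMs(e)$ on each of the $N$ pieces of $e$ and on each
attached limb.

A piece $I$ has length between $2^{-N}|e|$ and $|e|$, and its image has
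length $|\xi(e)|/N$. So the bounds hold on $I$. A dyadic point in the
interior of $I$ is the midpoint of a dyadic subarc of $I$, which $\tau$
maps linearly onto a dyadic arc. By~\eqref{E:Child}, the limb attached at
this point is scaled by the same factor as $I$.

Finally, let $p$ be one of the $N-1$ points of bisection. The limb at $p$
is scaled by $|D'|/|D|$, where $D$ and $D'$ are the children at $p$ and
$\tau(p)$. We have
$$
2^{-N}|e|\le|D|\le|e|,\qquad |\xi(e)|/N\le|D'|\le M|\xi(e)|.
$$
The first three inequalities follow from~\eqref{E:Child}, the third
because $\tau(p)$ has level at most $k$. The last one follows from
Lemma~\ref{L:Arcs}, because $\xi^{-1}(D')$ is the child at an interior
point of $e$, and so is shorter than $e$.
\end{proof}

\begin{lemma}\label{L:Glue}
The map $\tau$ is an $\eta_2$-quasisymmetry of $(X,d)$, where $\eta_2$
depends only on $\eta$.
\end{lemma}

\begin{proof}
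Fix $x\in X$. For $y,z\ne x$ put
$$
t=\frac{d(x,y)}{d(x,z)},\qquad
Q(y,z)=\frac{d(\tau(x),\tau(y))}{d(\tau(x),\tau(z))}.
$$

\smallskip\no
\emph{Case 1:} $d(x,y)\le12r$ and $d(x,z)\le12r$.
Let $B$ be the closed ball of radius $12r$ about $x$, and let $s=s(e)$
for an edge $e$ whose tile contains $x$. By Lemma~\ref{L:Arcs}, we have
$s(e_1)\le2Ms(e_2)$ whenever the edges $e_1,e_2$ share a vertex. Distinct
vertices are at least $r/\sqrt2$ apart, so a shortest path from $x$ to a
point of $B$ contains at most $17$ of them. By Lemma~\ref{L:Stretch},
$\tau$ multiplies the length of any path in $B$ by a factor between
$s/K_1$ and $K_1s$, where $K_1=(2M)^{17}K$. It follows that
$$
s\,d(x,w)/K_1\le d(\tau(x),\tau(w))\le K_1s\,d(x,w),\qquad w\in B.
$$
For the upper bound, apply $\tau$ to a shortest path from $x$ to $w$. For
the lower bound, pull back a shortest path from $\tau(x)$ to $\tau(w)$.
The pullback has length at least $d(x,w)$, and its initial part of that
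length lies in $B$. We conclude that $Q(y,z)\le K_1^2t$.

\smallskip\no
\emph{Case 2:} $d(x,y)\ge12r$ and $d(x,z)\ge12r$.
Take $x',y',z'$ as in~\eqref{E:Close}. Then
$$
d(x',y')\le d(x,y)+8r\le\tfrac53d(x,y),\quad
d(x',z')\ge d(x,z)-8r\ge\tfrac13d(x,z).
$$
Since $\xi$ is an $\eta_1$-quasisymmetry, $Q(y,z)\le\eta_1(5t)$.

\smallskip
Let $\omega(t)=\max\{K_1^2t,\eta_1(5t)\}$ and
$\eta_2(t)=\omega(\sqrt t)\,\omega(1+t)$. As $\omega(1)\ge1$, in both
cases above we have $Q(y,z)\le\omega(t)\le\eta_2(t)$.

\smallskip\no
\emph{Case 3:} $12r$ lies between $d(x,y)$ and $d(x,z)$.
On a path from $x$ to the farther of $y,z$, choose $w$ with $d(x,w)=12r$.
The previous cases give
$$
Q(y,z)=Q(y,w)\,Q(w,z)\le\omega(t_1)\,\omega(t_2),
$$
where $t_1=d(x,y)/(12r)$ and $t_2=12r/d(x,z)$. These numbers lie on the
same side of $1$, and their product is $t$. So the smaller is at most
$\sqrt t$ and the larger is at most $1+t$. Again
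$Q(y,z)\le\eta_2(t)$.
\end{proof}

By Lemmas~\ref{L:Glue} and~\ref{L:QS}, the maps $\tau_n$ are
$\eta'$-quasisymmetries of $X$ in the Euclidean metric, with $\eta'$
depending only on $\eta$. Since $X$ is dense in $\Ju$, the same is true
of their extensions to $\Ju$, given by Lemma~\ref{L:Ext}. Finally,
$r\to0$ as $n\to\infty$. Hence~\eqref{E:Close}, Lemma~\ref{L:UC}, and the
uniform continuity of $\xi$ show that $\tau_n\to\xi$ uniformly on $X$,
and therefore on $\Ju$. Theorem~\ref{T:Main} is proved.
\qed

\begin{thebibliography}{BuMo}

\bibitem[BF1]{BF1} J.~Belk, B.~Forrest, \emph{A Thompson group for the
basilica}, Groups Geom. Dyn. 9 (2015), 975--1000.

\bibitem[BF2]{BF2} J.~Belk, B.~Forrest, \emph{Quasisymmetries of finitely
ramified Julia sets}, arXiv:2310.17442.

\bibitem[BLM]{BLM} M.~Bonk, M.~Lyubich, S.~Merenkov,
\emph{Quasisymmetries of Sierpi\'nski carpet Julia sets}, Adv. Math. 301
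(2016), 383--422.

\bibitem[BuMo]{BuMo} M.~Burger, S.~Mozes, \emph{Groups acting on trees:
from local to global structure}, Publ. Math. IH\'ES 92 (2000), 113--150.

\bibitem[CG]{CG} L.~Carleson, T.~Gamelin, \emph{Complex dynamics},
Springer, New York, 1993.

\bibitem[DH]{DH} A.~Douady, J.~H.~Hubbard, \emph{\'Etude dynamique des
polyn\^omes complexes}, I, II, Publ. Math. Orsay, 1984--1985.

\bibitem[ERS]{ERS} K.~I.~Ero\u{g}lu, S.~Rohde, B.~Solomyak,
\emph{Quasisymmetric conjugacy between quadratic dynamics and iterated
function systems}, Ergodic Theory Dynam. Systems 30 (2010), 1665--1684.

\bibitem[HP]{HP} P.~Ha\"{\i}ssinsky, K.~Pilgrim, \emph{Coarse expanding
conformal dynamics}, Ast\'erisque 325 (2009).

\bibitem[He]{He} J.~Heinonen, \emph{Lectures on analysis on metric
spaces}, Springer, New York, 2001.

\bibitem[LM]{LM} M.~Lyubich, S.~Merenkov, \emph{Quasisymmetries of the
basilica and the Thompson group}, Geom. Funct. Anal. 28 (2018), 727--754.
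Statements are numbered as in arXiv:1612.08492.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Dynamics in one complex variable},
3rd ed., Princeton Univ. Press, Princeton, 2006.

\bibitem[Ne]{Ne} Yu.~A.~Neretin, \emph{On the group of homeomorphisms of
the Basilica}, arXiv:2303.11482.

\bibitem[RT]{RT} L.~G.~Rogers, A.~Teplyaev, \emph{Laplacians on the
basilica Julia set}, Commun. Pure Appl. Anal. 9 (2010), 211--231.

\end{thebibliography}

\end{document}
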